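\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}, leftmargin=25pt}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\uCM}{\operatorname{\underline{\mathsf{CM}}^{\mathbb Z}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
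\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Hilbert basis theorem for double extensions]
{A Hilbert basis theorem for double extensions of \\ Artin-Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a connected graded algebra which is Auslander regular and Cohen-Macaulay.
We prove that every graded double Ore extension of $T$ is a noetherian domain, and that it is again Auslander regular and Cohen-Macaulay.
For all such $T$, this solves the noetherian problem that Zhang and Zhang left open when they introduced double extensions.
We prove a parallel result over Gorenstein bases, which covers noncommutative hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Artin-Schelter (AS) regular algebras \cite{AS} are the coordinate rings of noncommutative projective spaces.
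A basic conjecture predicts that those of polynomial growth are noetherian domains, and one expects them to be Auslander regular and Cohen-Macaulay as well (see e.g.\ \cite{Le, Ro}).
Without the growth condition they can even fail to be coherent \cite{Ge}.
The theory of maximal Cohen-Macaulay modules and the BGG correspondence both depend on such finiteness properties.
For instance, Ueyama \cite{Ue} includes the noetherian property in the definition of regularity.
His description of the stable categories of trivial extensions rests on two constructions that are known to preserve it, namely Ore extensions and Zhang twists (see e.g.\ \cite{LS, Zh}).

The next construction of regular algebras is the \emph{double extension} of Zhang and Zhang \cite{ZZ1}.
It adjoins two variables $y_1,y_2$ to an algebra $T$ at once, and they move past $T$ through a homomorphism $T\to M_2(T)$.
Geometrically it is a noncommutative $\mathbb P^1$-bundle over a noncommutative base.
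Zhang and Zhang proved that graded double extensions preserve AS-regularity, and they left open whether they preserve the noetherian property.
The usual proof of Hilbert's basis theorem does not apply: unless $T\to M_2(T)$ is triangular, the leading coefficients of an ideal need not form ideals of $T$.

Positive answers are known in special situations.
Some double extensions are iterated Ore extensions \cite{CLM}.
For regular $T$ of dimension two, with all generators in degree one, the problem was solved in \cite{ZZ2} by classifying the extensions into $26$ families and treating these case by case.
Noncommutative $\mathbb P^1$-bundles are noetherian over smooth commutative schemes \cite{VdB}, and over division rings (see e.g.\ \cite{BGL, CN}).
Our main result needs neither a classification nor a commutative base.

\begin{thm}[Theorem \ref{t.main}]\label{t.intro}
Let $T$ be a connected graded noetherian algebra of injective dimension $c$, and let $B$ be a graded double extension of $T$.
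\begin{enumerate}
\item If $T$ is Auslander regular and Cohen-Macaulay, then $B$ is a noetherian domain which is Auslander regular and Cohen-Macaulay, and $\gldim B=\GKdim B=c+2$.
\item If $T$ is Auslander-Gorenstein and Cohen-Macaulay, and is a graded quotient of a noetherian AS-regular algebra, then $B$ is noetherian, Auslander-Gorenstein and Cohen-Macaulay of injective dimension $c+2$.
\end{enumerate}
\end{thm}

The hypothesis of (1) holds for the AS-regular algebras of dimension at most three generated in degree one \cite{Le}, for all Sklyanin algebras \cite{TV}, and conjecturally for every connected AS-regular algebra of polynomial growth.
Since the conclusion reproduces the hypothesis, the theorem can be iterated.
It gives a uniform proof that the algebras of \cite{ZZ2} are noetherian, Auslander regular and Cohen-Macaulay, and it proves the same one dimension higher (Corollary \ref{c.iter}).
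It also applies to twisted tensor products, whose AS-regularity was studied in \cite{SZL} (Corollary \ref{c.tensor}), and it makes the results of \cite{Ue} available for Koszul double extensions (Corollary \ref{c.stable}).

The proof reverses the usual order of arguments.
We establish the homological estimates first, for finitely presented modules only, and obtain the chain condition as their consequence.
The key ingredient is the following result on the bigraded algebra $C=\gr B$ associated with the filtration by the degree in $y_1,y_2$.

\begin{thm}[Theorems \ref{t.coh} and \ref{t.est}]\label{t.intro2}
If $T$ is noetherian, then the finitely presented bigraded $C$-modules form an abelian category.
If $T$ is as in Theorem \ref{t.intro}, then every such module $M$ satisfies
\[
\GKdim \Ext^j_C(M,C)\le c+2-j \ \text{ for all } j, \qquad
\Ext^j_C(M,C)=0 \ \text{ for } j<c+2-\GKdim M .
\]
\end{thm}

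The first assertion is a relative form of the coherence of two-dimensional regular algebras, due to Piontkovski \cite{Pi} (see also \cite{Mi}).
To pass from Theorem \ref{t.intro2} to Theorem \ref{t.intro}, we use the filtration that the double Ext spectral sequence puts on a module, as in Bj\"ork \cite{Bj}, but before the ring is known to be noetherian.

We do not settle the conjecture for general AS-regular algebras, and we do not know whether a double extension of an arbitrary noetherian algebra is noetherian.
Both the grading and the Auslander condition on $T$ are used in our proof.

Section 2 recalls Hilbert series, the Auslander condition and double extensions.
Section 3 proves coherence, and Section 4 proves the estimates in Theorem \ref{t.intro2}.
Theorem \ref{t.intro} and its corollaries are proved in Section 5, and Section 6 gives examples.

\section{Preliminaries}

We work over an arbitrary field $k$, and $\otimes$ means $\otimes_k$.
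Graded algebras are connected and locally finite, ``noetherian'' means left and right noetherian, and modules are right modules unless we say otherwise.

\subsection{Hilbert series}
Let $M$ be a graded vector space whose Hilbert series has the form $H_M(t)=h(t)/p(t)$, where $h\in\ZZ[t^{\pm1}]$ and $\pm p$ is a product of cyclotomic polynomials.
Let $\delta(M)$ be the order of the pole of $H_M$ at $t=1$, with $\delta(0)=-\infty$.
For an integer $\rho\ge\max\{\delta(M),0\}$, put
\[
e_\rho(M):=\lim_{t\to1^-}(1-t)^\rho H_M(t)\ \ge 0 .
\]
This number is additive on short exact sequences, and it is positive exactly when $\delta(M)=\rho$.
For fixed $p$ and $\rho$, its values lie in a discrete subgroup of $\QQ$.
If $M$ is a finitely generated module over a finitely generated graded algebra, then $\del�ta(M)=\GKdim M$; see \cite[Proposition 2.21]{ATV} and \cite[Section 2]{RR}.

\subsection{The Auslander and Cohen-Macaulay conditions}
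Let $A$ be a noetherian algebra.
The \emph{grade} of a finitely generated module $N$ is $j(N):=\inf\{j\mid \Ext^j_A(N,A)\ne0\}$.

\begin{dfn}
The algebra $A$ is \emph{Auslander-Gorenstein} if it has finite injective dimension on both sides, and $j(X)\ge j$ for every finitely generated left or right module $N$, every $j$, and every submodule $X\subset\Ext^j_A(N,A)$.
It is \emph{Auslander regular} if in addition $\gldim A<\infty$.
It is \emph{Cohen-Macaulay} if $j(N)+\GKdim N=\GKdim A$ for all finitely generated left or right modules $N\neq0$.
\end{dfn}

We use two theorems of Levasseur \cite[Theorems 4.8 and 6.3]{Le}.
A graded Auslander regular algebra is a domain.
A graded Auslander-Gorenstein algebra $A$ of injective dimension $c$ is \emph{AS-Gorenstein}, that is, on both sides $\Ext^j_A(k,A)$ is one-dimensional for $j=c$ and zero otherwise.
An AS-Gorenstein algebra of finite global dimension is called \emph{AS-regular}.

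\begin{dfn}
A graded algebra $T$ is \emph{admissible} if it is Auslander-Gorenstein and Cohen-Macaulay, and is a graded quotient of a noetherian AS-regular algebra $S$.
\end{dfn}

An Auslander regular Cohen-Macaulay graded algebra is admissible, with $S=T$.

\begin{lem}\label{l.base}
Let $T$ be admissible of injective dimension $c$, and let $N$ be a finitely generated graded left or right $T$-module.
\begin{enumerate}
\item We have $p(t)H_N(t)\in\ZZ[t^{\pm1}]$, where $p(t):=H_S(t)^{-1}$ is, up to sign, a product of cyclotomic polynomials.
\item We have $\Ext^j_T(N,T)=0$ for $j<c-\delta(N)$, and $\delta(\Ext^j_T(N,T))\le c-j$ for all $j$.
\item If $\rho\geq 0$ and $\delta(N)\le\rho$, then $e_\rho(\Ext_T^{c-\rho}(N,T))=e_\rho(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $N$ has a finite resolution by finitely generated free $S$-modules, and the roots of $p$ are roots of unity by \cite{SZ}.

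(2) Since $j(k)=c$, we have $\GKdim T=c$.
The two claims are now the Cohen-Macaulay and Auslander conditions.

(3) Put $d=\gldim S$.
The local cohomology $H^i_{\mathfrak m}(N)$ is the same over $S$ and over $T$ \cite[Section 8]{AZ}.
By local duality \cite{Jo}, its graded dual is isomorphic to both $\Ext_T^{c-i}(N,T)$ and $\Ext_S^{d-i}(N,S)$, up to shifts that do not depend on $i$.
Dualizing a free $S$-resolution of $N$, and using $p(t^{-1})=\pm t^{-\deg p}p(t)$, we get
\[
\sum_j(-1)^jH_{\Ext^j_T(N,T)}(t)=\pm t^uH_N(t^{-1})
\]
for some $u\in\ZZ$.
By (2), the terms with $j\ne c-\rho$ have poles of order less than $\rho$ at $t=1$.
Multiply by $(1-t)^\rho$, let $t\to1$, and take absolute values.
\end{proof}

\subsection{Double extensions}

\begin{dfn}[{\cite{ZZ1}}]\label{d.double}
A graded algebra $B$ is a \emph{graded double extension} of a graded subalgebra $T$ if it has homogeneous elements $y_1,y_2$, of degrees $a_1,a_2>0$, such that:
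\begin{enumerate}
\item $W:=T+Ty_1+Ty_2$ equals $T+y_1T+y_2T$;
\item $y_2y_1-\alpha y_1y_2-\beta y_1^2\in W$ for some $\alpha\in k^\times$ and $\beta\in k$;
\item the monomials $y_1^iy_2^j$ form a basis of $B$ as a left $T$-module, and the monomials $y_2^jy_1^i$ form a basis of $B$ as a right $T$-module.
\end{enumerate}
\end{dfn}

Taking homogeneous components, we may assume that $\beta=0$ if $a_1\ne a_2$.
Let $C$ be the graded algebra associated with the filtration $T\subset W\subset W^2\subset\cdots$ of $B$.
It is bigraded.
We reserve the word \emph{degree} for the grading inherited from $B$, and Hilbert series always refer to the degree.
The other grading is called the \emph{level}, and it is written $C=\bigoplus_{n\ge0}C_{[n]}$.
Thus $C_{[0]}=T$, and we also regard $T$ as the quotient $C/C_{[\ge1]}$.

Put
\[
f:=y_2y_1-\alpha y_1y_2-\beta y_1^2,\qquad F:=k\langle y_1,y_2\rangle/(f).
\]
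Then $F$ is a noetherian AS-regular domain of dimension two.
By (1) and (2), $W^n$ is spanned on either side by the monomials in (3) with $i+j\le n$.
Hence $F$ is a subalgebra of $C$, and multiplication gives bijections
\begin{equation}\label{e.tw}
T\otimes F_{[n]}\xrightarrow{\ \sim\ }C_{[n]}\xleftarrow{\ \sim\ }F_{[n]}\otimes T .
\end{equation}
The algebra $F^{\op}$ has the same form as $F$.
Therefore every statement below about right $C$-modules has a left-hand version, which we use freely.

Let $L$ be the kernel of the multiplication $C_{[1]}\otimes_TC_{[1]}\to C_{[2]}$.
By \eqref{e.tw}, $L$ is free on $f$ on either side, so it is an invertible $T$-bimodule.
Applying $-\otimes_FC$ to the Koszul resolution of $k_F$ gives an exact sequence of $(T,C)$-bimodules, all free over $T$:
\begin{equation}\label{e.kos}
0\to L\otimes_TC\to C_{[1]}\otimes_TC\to C\to T\to0 .
\end{equation}

\section{Coherence}

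In this section, $T$ is any noetherian graded algebra.
All $C$-modules are bigraded.
For such a module $M$, the level $n$ part of $\Tor^F_*(M,k)$ is the homology of the complex
\begin{equation}\label{e.tor}
M_{[n-2]}\otimes kf\to M_{[n-1]}\otimes F_{[1]}\to M_{[n]} .
\end{equation}

\begin{dfn}
Let $\cP$ be the category of $C$-modules $M$ such that each $M_{[n]}$ is a finitely generated $T$-module, $M_{[n]}=0$ for $n\ll0$, and $\Tor^F_*(M,k)_{[n]}=0$ for $n\gg0$.
\end{dfn}

Modules in $\cP$ are finitely generated.
If two terms of a short exact sequence lie in $\cP$, then so does the third.
For a finitely generated graded $T$-module $N$ placed in a single level, the \emph{induced module} $N\otimes_TC=N\otimes F$ is free over $F$, so it lies in $\cP$.

\begin{lem}\label{l.tor}
Let $M$ be a finitely generated $C$-module such that $\Tor_1^F(M,k)_{[n]}=0$ for $n\gg0$.
Then $M\in\cP$.
\end{lem}

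\begin{proof}
We must show that $\Tor^F_2(M,k)$ vanishes in large levels.
Let $\Gamma$ be the set of elements of $M$ that are killed by $F_{[\ge n]}$ for some $n$.
By \eqref{e.tw}, $\Gamma$ is a $C$-submodule, and by \eqref{e.tor} it suffices to show that $\Gamma$ vanishes in large levels.

Take a minimal resolution $0\to G_2\to G_1\to G_0\to M\to0$ by free $F$-modules, possibly of infinite rank.
By hypothesis, $G_1$ is generated in levels at most $m$, for some $m$.
Let $H^i$ denote local cohomology over $F$, which commutes with direct sums.
We have $H^0(F)=H^1(F)=0$, while $H^2(F)$ is a twist of the graded dual of $F$ and lives in levels at most $-2$ \cite[Theorem 8.1]{AZ}.
It follows that
\[
\Gamma=H^0(M)\cong\ker\bigl(H^2(G_2)\to H^2(G_1)\bigr),
\]
and hence that $\Gamma_{[\ge m]}\cong H^2(G_2)_{[\ge m]}$ as $F$-modules.
Since $F$ is a domain, its graded dual satisfies $H^2(F)F_{[1]}=H^2(F)$.
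Therefore $\Gamma_{[m+n]}=\Gamma_{[m]}F_{[n]}$ for all $n\ge0$.

As $T$ is noetherian, $\Gamma_{[m]}$ is a finitely generated $T$-module.
For $n\gg0$, its generators are killed by $F_{[n]}T=TF_{[n]}$.
Thus $\Gamma_{[m+n]}=0$ for $n\gg0$.
\end{proof}

\begin{thm}\label{t.coh}
The category $\cP$ is closed under kernels, images, cokernels and extensions.
It consists exactly of the finitely presented $C$-modules, and it contains every finitely generated submodule of each of its objects.
\end{thm}

\begin{proof}
Let $\varphi\colon M\to M'$ be a morphism in $\cP$.
Its image is finitely generated, so the long exact Tor sequence shows that its cokernel satisfies the hypothesis of Lemma \ref{l.tor}.
Hence the cokernel lies in $\cP$, and then so do the image and the kernel.
The remaining claims follow, because $\cP$ contains the finitely generated free modules and consists of finitely generated modules.
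\end{proof}

We call $M\in\cP$ \emph{linear} if, for some $n$, there is an exact sequence
\begin{equation}\label{e.lin}
0\to N'\otimes_TC\to N\otimes_TC\to M\to0
\end{equation}
with $N=M_{[n]}$ in level $n$ and $N'\subset N\otimes_TC_{[1]}$ in level $n+1$.

\begin{lem}\label{l.lin}
If $M\in\cP$, then $M_{[\ge n]}$ is linear for $n\gg0$.
In particular, every module in $\cP$ has a finite filtration whose factors are linear or are concentrated in a single level.
\end{lem}

\begin{proof}
Choose $n$ so that \eqref{e.tor} is exact, including at both ends, in all levels greater than $n$.
Then $\Tor_i^F(M_{[\ge n]},k)$ lies in level $n+i$ for $i=0,1$, and it vanishes for $i=2$.
So $M_{[n]}\otimes_TC\to M_{[\ge n]}$ is surjective, and its kernel is a free $F$-module generated in level $n+1$.
If $N'$ is the level $n+1$ part of this kernel, then the kernel is $N'\otimes F=N'\otimes_TC$.
\end{proof}

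\section{Duality and growth}

From now on, $T$ is admissible of injective dimension $c$, and we put $g:=c+2$.

\subsection{Width and slope}
An induced module has Hilbert series $H_N(t)/\bigl((1-t^{a_1})(1-t^{a_2})\bigr)$.
By Lemmas \ref{l.base}(1) and \ref{l.lin}, the Hilbert series of all modules in $\cP$ therefore have the common denominator $p(t)(1-t^{a_1})(1-t^{a_2})$.
So $\delta$ and $e_\rho$ are defined on $\cP$, and $\delta=\GKdim$ there.

\begin{dfn}
A module $M\in\cP$ has \emph{width} at most $\rho$ if $\delta(M_{[n]})\le\rho$ for all $n$.
It has \emph{eventual width} at most $\rho$ if this holds for all $n\gg0$.
In that case, and for $\rho\ge0$, its \emph{slope} is
\[
s_\rho(M):=\lim_{n\to\infty}e_\rho(M_{[n]})/n .
\]
\end{dfn}

Every module in $\cP$ has width at most $c$.
If $M$ is linear as in \eqref{e.lin} and $\delta(N)\le\rho$, then $M$ has width at most $\rho$, and
\begin{equation}\label{e.slope}
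e_\rho(M_{[n+i]})=(i+1)\,e_\rho(N)-i\,e_\rho(N'),\qquad s_\rho(M)=e_\rho(N)-e_\rho(N').
\end{equation}
By Lemma \ref{l.lin}, the slope thus always exists.
It is nonnegative and additive on short exact sequences, and it vanishes on modules of eventual width less than $\rho$.
An induced module $N\otimes_TC$ has slope $e_\rho(N)$.

\begin{lem}\label{l.dim}
\begin{enumerate}
\item If $M\in\cP$ has width at most $\rho\geq0$, then $\delta(M)\le\rho+2$, with equality if and only if $s_\rho(M)>0$.
\item If $M\ne0$ is linear as in \eqref{e.lin}, then $\delta(M)\ge\delta(N)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Removing finitely many levels changes $H_M$ by a series with a pole of order at most $\rho$, so we may assume that $M$ is linear.
Then $H_M=(H_N-H_{N'})/\bigl((1-t^{a_1})(1-t^{a_2})\bigr)$, and the claim follows from \eqref{e.slope}.

(2) Put $r=\delta(N)$.
By \eqref{e.slope}, $e_r(M_{[n+i]})\ge e_r(N)>0$ for every $i\ge0$.
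Hence $(1-t)^rH_M(t)$ is unbounded as $t\to1^-$.
\end{proof}

The next lemma is the only place where we use leading coefficients.
They are treated as vector spaces, and not as $T$-modules.

\begin{lem}\label{l.lead}
Let $K\in\cP$ be a submodule of an induced module.
Then $\delta(K)\ge\delta(K_{[n]})+2$ for every $n$.
\end{lem}

\begin{proof}
We give the proof for left modules, so let $K\subset C\otimes_TX=F\otimes X$, with $X$ in level $0$.
Order the monomials $y_1^iy_2^j$ of a given level by $j$.
Let $W_{ij}\subset X$ be the graded subspace of all $w$ such that $K$ contains an element $y_1^iy_2^j\otimes w+(\text{lower terms})$ of level $i+j$.
In $F$ we have
\[
y_1\cdot y_1^iy_2^j=y_1^{i+1}y_2^j,\qquad y_2\cdot y_1^iy_2^j\in\alpha^i\,y_1^iy_2^{j+1}+k\,y_1^{i+1}y_2^{j}.
\]
Since $\alpha\neq0$, it follows that $W_{ij}\subset W_{i+1,j}\cap W_{i,j+1}$.
Moreover $H_{K_{[n]}}=\sum_{i+j=n}t^{a_1i+a_2j}H_{W_{ij}}$.
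For $0<t<1$ we therefore obtain
\[
H_{K_{[n]}}(t)\le(n+1)H_{W_{nn}}(t),\qquad
H_K(t)\ge\frac{t^{(a_1+a_2)n}}{(1-t^{a_1})(1-t^{a_2})}\,H_{W_{nn}}(t).
\]
Comparing the two inequalities as $t\to1^-$ proves the lemma.
\end{proof}

\subsection{Duals}
Write $M^\vee:=\RHom_C(M,C)$ and $E^j(M):=\Ext^j_C(M,C)$.
By Theorem \ref{t.coh}, every $M\in\cP$ has a resolution by finitely generated free modules, and so $E^j(M)$ lies in the left-hand version of $\cP$.
We denote that category by $\cP$ as well.

Let $N$ be a finitely generated graded $T$-module.
Since $C$ is free over $T$ on both sides,
\begin{equation}\label{e.ind}
E^j(N\otimes_TC)\cong C\otimes_T\Ext^j_T(N,T).
\end{equation}
The dual of the resolution \eqref{e.kos} of $T$ is $C\otimes_F\RHom_F(k,F)$.
Its cohomology lies in cohomological degree two and in its lowest level, and so it equals the invertible bimodule $L^*:=\Hom_T(L,T)$.
Thus, if $N$ is regarded as a $C$-module concentrated in one level, adjunction gives
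\begin{equation}\label{e.one}
E^j(N)\cong L^*\otimes_T\Ext^{j-2}_T(N,T),
\end{equation}
which is again concentrated in one level.

By Lemma \ref{l.lin} and \eqref{e.kos}, the induced modules generate the bounded derived category of complexes with cohomology in $\cP$.
By \eqref{e.ind} and biduality over $T$, the functor $(-)^\vee$ is therefore a duality between the left and right versions of this category.
For $M\in\cP$ we obtain a functorial convergent spectral sequence in $\cP$,
\begin{equation}\label{e.ss}
\mathrm{II}_2^{i,-j}=E^i(E^j(M))\ \Longrightarrow\ M,
\end{equation}
whose abutment is concentrated in total degree zero.
Its differentials are $d_u\colon \mathrm{II}_u^{i,-j}\to \mathrm{II}_u^{i+u,-j-u+1}$.

\begin{lem}\label{l.crude}
Let $M\in\cP$.
\begin{enumerate}
\item If $M$ has width at most $\rho$, then $E^j(M)=0$ for $j<c-\rho$.
\item The module $E^j(M)$ has eventual width at most $c-j+1$. If $M$ is linear, then it has width at most $c-j+1$.
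\item If $M$ has width at most $\rho$, where $0\le\rho\le c$, then $E^{c-\rho}(M)$ and $E^{c-\rho+1}(M)$ have eventual width at most $\rho$, and
\[
s_\rho(E^{c-\rho}(M))-s_\rho(E^{c-\rho+1}(M))=s_\rho(M).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e.one}, a module concentrated in one level satisfies (1), and it contributes to only one level of $E^j$.
By Lemma \ref{l.lin}, we may therefore assume that $M$ is linear.
Write $N^j:=\Ext^j_T(N,T)$ and $N'^{\,j}:=\Ext^j_T(N',T)$.
From \eqref{e.lin} and \eqref{e.ind} we get an exact sequence
\begin{equation}\label{e.les}
\cdots\to C\otimes_TN'^{\,j-1}\to E^j(M)\to C\otimes_TN^j\to C\otimes_TN'^{\,j}\to E^{j+1}(M)\to\cdots .
\end{equation}
Together with Lemma \ref{l.base}(2), this proves (1) and (2).

For (3), take $j=c-\rho$ in \eqref{e.les}.
Then $N'^{\,j-1}=0$ and $\delta(N^{j+1})<\rho$.
Hence the difference of slopes in (3) is $e_\rho(N^j)-e_\rho(N'^{\,j})$.
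By Lemma \ref{l.base}(3) and \eqref{e.slope}, this equals $s_\rho(M)$.
\end{proof}

The bounds that follow directly from Lemma \ref{l.crude}(1) and (2) are off by one from those we need.
The following theorem removes this loss.

\begin{thm}\label{t.est}
Every $M\in\cP$ satisfies:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\delta(E^j(M))\le g-j$ for all $j$;
\item $E^j(M)=0$ for all $j<g-\delta(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Both properties pass to extensions.
They hold for modules concentrated in one level, by \eqref{e.one} and Lemma \ref{l.base}(2).
So assume that $M\ne0$ is linear, as in \eqref{e.lin}.

(a) The case $j=0$ follows from Lemma \ref{l.dim}(1), since all widths are at most $c$.
Let $j\ge1$, and put $Q:=E^j(M)$ and $\rho:=c-j+1$.
By Lemma \ref{l.crude}(2), $Q$ has width at most $\rho$.
In particular $Q=0$ if $\rho<0$, so we may assume that $0\le\rho\le c$.
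Since $g-j=\rho+1$, Lemma \ref{l.dim}(1) reduces (a) to the equality
\begin{equation}\label{e.zero}
s_\rho(Q)=0 .
\end{equation}

Suppose that $s_\rho(Q)>0$.
Applying Lemma \ref{l.crude}(3) to $Q$ gives $s_\rho(E^{j-1}(Q))\ge s_\rho(Q)>0$.
The module $E^{j-1}(Q)$ is the term $\mathrm{II}_2^{j-1,-j}$ of \eqref{e.ss}, which has total degree $-1$.
We examine the differentials $d_u$, $u\ge2$, at this position.

The source of the incoming differential is a subquotient of $E^{j-1-u}(E^{j-u+1}(M))$.
By Lemma \ref{l.crude}(2), $E^{j-u+1}(M)$ has width at most $c-(j-u)$.
So this source is zero by Lemma \ref{l.crude}(1).

The target of the outgoing differential is a subquotient of $E^{j-1+u}(E^{j+u-1}(M))$.
By Lemma \ref{l.crude}(2), it has eventual width at most $\rho+1-u<\rho$.

Consequently $s_\rho(\mathrm{II}_\infty^{j-1,-j})=s_\rho(\mathrm{II}_2^{j-1,-j})>0$.
This is impossible, because the abutment vanishes in total degree $-1$.
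Hence \eqref{e.zero} holds.

(b) Put $r:=\delta(N)$ and $i:=c-r$.
By Lemma \ref{l.crude}(1), $E^j(M)=0$ for $j<i$.
If $s_r(M)>0$, then $\delta(M)=r+2$ by Lemma \ref{l.dim}, and we are done.

Suppose that $s_r(M)=0$.
Then $\delta(M)=r+1$ by Lemma \ref{l.dim}, and we must show that $K:=E^i(M)$ is zero.
By \eqref{e.les}, $K$ is a submodule of $C\otimes_T\Ext^i_T(N,T)$, so it has width at most $r$.
By Lemma \ref{l.crude}(3) and by \eqref{e.zero} with $j=i+1$, we have $s_r(K)=s_r(E^{i+1}(M))=0$.
Thus $\delta(K)\le r+1$, and Lemma \ref{l.lead} shows that $K$ has width at most $r-1$.
By Lemma \ref{l.crude}(1), the complex $K^\vee[i]$ has cohomology only in positive cohomological degrees.
There is therefore no nonzero morphism $M\to K^\vee[i]$.
By duality, there is no nonzero morphism $K[-i]\to M^\vee$.
But $K$ is the lowest cohomology of $M^\vee$, so the truncation map is such a morphism unless $K=0$.
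\end{proof}

\section{Main results}

\subsection{The chain condition}
We keep the assumptions of Section 4.

\begin{thm}\label{t.noeth}
The algebra $C$ is noetherian.
\end{thm}

\begin{proof}
For $M\in\cP$, the spectral sequence \eqref{e.ss} gives a finite functorial filtration $M=\Phi^0M\supset\Phi^1M\supset\cdots$ in $\cP$, where $\Phi^iM/\Phi^{i+1}M$ is a subquotient of $E^i(E^i(M))$.
Theorem \ref{t.est}(a) gives
\[
\delta(\Phi^iM)\le g-i .
\]
If $I\subset M$ is a submodule in $\cP$ with $\delta(I)\le g-i$, then $E^j(I)=0$ for $j<i$ by Theorem \ref{t.est}(b).
So $I=\Phi^iI\subset\Phi^iM$.
In other words, \emph{the finitely generated submodules of $M$ of dimension at most $g-i$ all lie in a single finitely generated submodule of dimension at most $g-i$.}

We show by induction on $\delta(M)$ that every chain $I_1\subset I_2\subset\cdots$ of finitely generated submodules of $M\in\cP$ stabilizes.
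This is clear for $M=0$, so let $\rho:=\delta(M)\ge0$.
By Theorem \ref{t.coh}, each $I_u$ lies in $\cP$.
The numbers $e_\rho(I_u)$ are nondecreasing, they are bounded by $e_\rho(M)$, and they lie in a discrete subgroup of $\QQ$.
Hence they are constant for $u\ge v$, for some $v$.
For such $u$ we have $\delta(I_u/I_v)\le\rho-1$, and therefore
\[
I_u/I_v\subset\Phi^{g-\rho+1}(M/I_v).
\]
The module on the right lies in $\cP$ and has dimension less than $\rho$.
By induction, the chain stabilizes.

Taking $M=C$, we see that every bigraded right ideal of $C$ is finitely generated.
For an arbitrary right ideal, the leading components with respect to the lexicographic order on $\NN^2$ span a bigraded right ideal, and lifts of its generators generate the given ideal.
So $C$ is right noetherian, and by symmetry it is left noetherian.
\end{proof}

\begin{thm}[Theorem \ref{t.intro}]\label{t.main}
Let $T$ be admissible of injective dimension $c$, and let $B$ be a graded double extension of $T$.
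Then $B$ is noetherian, Auslander-Gorenstein and Cohen-Macaulay, and both its injective dimension and its GK-dimension equal $c+2$.
If $\gldim T<\infty$, then $B$ is an Auslander regular domain of global dimension $c+2$.
\end{thm}

\begin{proof}
Since $\gr B=C$ is noetherian, so is $B$.
Also $H_B=H_C$, so $\GKdim B=g$.
We claim that every finitely generated left or right $B$-module $M$ satisfies
\begin{equation}\label{e.B}
\GKdim\Ext^j_B(M,B)\le g-j\ \text{ for all } j,\qquad \Ext^j_B(M,B)=0\ \text{ for } j<g-\GKdim M .
\end{equation}
Here the zero module has GK-dimension $-\infty$.

Suppose first that $M$ is graded, and choose a good filtration of $M$ by graded subspaces.
Then $\gr M\in\cP$ has the same Hilbert series as $M$.
Lift a bigraded free resolution of $\gr M$ to a filtered free resolution of $M$ in the category of graded modules.
This gives a good filtration on $\Ext^j_B(M,B)$ whose associated graded module is a subquotient of $E^j(\gr M)$; see \cite[Section 3]{Bj}.
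So \eqref{e.B} follows from Theorem \ref{t.est}.
For ungraded $M$, repeat the argument with the filtration of $B$ by degree, whose associated graded algebra is $B$ itself.
This filtration has finite-dimensional terms, so passing to associated graded modules preserves GK-dimension, and GK-dimension is exact on finitely generated $B$-modules \cite[Chapter 6]{KL}.
This proves the claim.

By \eqref{e.B}, $\Ext^j_B(M,B)=0$ for $j>g$, so $B$ has injective dimension at most $g$ on both sides.
A submodule of $\Ext^j_B(M,B)$ has GK-dimension at most $g-j$, and hence grade at least $j$.
Thus $B$ is Auslander-Gorenstein.

For $M\neq0$, \eqref{e.B} gives $j(M)\ge g-\GKdim M$.
On the other hand, the double Ext spectral sequence over $B$ filters $M$ by subquotients of the modules $\Ext^i_B(\Ext^i_B(M,B),B)$ with $i\ge j(M)$.
Hence $\GKdim M\le g-j(M)$.
Thus $B$ is Cohen-Macaulay.
In particular $j(k)=g$, so the injective dimension is exactly $g$.

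Finally, suppose that $\gldim T<\infty$.
Then induced modules have finite free resolutions, and by \eqref{e.kos} so does the $C$-module $k$.
Lifting this resolution to $B$ shows that $\gldim B<\infty$.
So $B$ is Auslander regular of global dimension $g$, and it is a domain by \cite[Theorem 4.8]{Le}.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{c.iter}
Let $T$ be an AS-regular algebra of polynomial growth and of dimension at most three, generated in degree one.
Every algebra obtained from $T$ by finitely many graded Ore extensions by automorphisms and derivations, and graded double extensions, is a noetherian, Auslander regular, Cohen-Macaulay domain.
\end{cor}

\begin{proof}
The algebra $T$ is noetherian, Auslander regular and Cohen-Macaulay by \cite{ATV} and \cite[Corollary 6.2]{Le}.
Such Ore extensions preserve these properties by \cite{LS}, and double extensions preserve them by Theorem \ref{t.main}.
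\end{proof}

\begin{cor}\label{c.tensor}
Assume that $k$ is algebraically closed.
Let $T$ be admissible, and let $F$ be a two-dimensional AS-regular algebra of polynomial growth, generated in degree one.
Let $\tau\colon F\otimes T\to T\otimes F$ be a bijective twisting map with $\tau(F_n\otimes T_m)=T_m\otimes F_n$ for all $m,n$.
Then the twisted tensor product $T\otimes_\tau F$ is noetherian, Auslander-Gorenstein and Cohen-Macaulay.
\end{cor}

\begin{proof}
The algebra $F$ is a quantum plane or the Jordan plane, so its relation has the form $f$ of Section 2.
Hence $T\otimes_\tau F$ satisfies Definition \ref{d.double}.
\end{proof}

\begin{cor}\label{c.stable}
Let $T$ be a Koszul, Auslander regular, Cohen-Macaulay graded algebra, and let $B$ be a graded double extension of $T$ with $a_1=a_2=1$.
Then $B$ is a noetherian Koszul AS-regular algebra.
Consequently, for every graded automorphism $\sigma$ of $B$, there is a triangle equivalence
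\[
\uCM\bigl(B\ltimes B_\sigma(-1)\bigr)\simeq \mathsf D^b\bigl(\operatorname{\mathsf{mod}}((B^{\sigma^{-1}})^!)^{\op}\bigr),
\]
where $\uCM$ is the stable category of graded maximal Cohen-Macaulay modules and $(B^{\sigma^{-1}})^!$ is the Koszul dual of the Zhang twist.
\end{cor}

\begin{proof}
Applying $k\otimes_T-$ to \eqref{e.kos} gives an exact sequence
\[
0\to k(-2)\otimes_TC\to k(-1)^{\oplus2}\otimes_TC\to k\otimes_TC\to k\to0 .
\]
Since $T$ is Koszul, $k\otimes_TC$ has a linear free resolution.
Hence $\Tor^C_i(k,k)$ is concentrated in degree $i$, and so is its subquotient $\Tor_i^B(k,k)$.
Thus $B$ is Koszul.
It is noetherian and AS-regular by Theorem \ref{t.main}, so \cite[Theorem 1.1]{Ue} applies.
\end{proof}

\section{Examples}

We first describe a general source of double extensions.

\begin{ex}\label{ex.hopf}
Let $H$ be a Hopf algebra with bijective antipode.
Suppose that $H$ acts on the algebra $F$ of Section 2, with $a_1=a_2=1$, and coacts on an admissible algebra $T$, in both cases preserving degrees.
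The smash product $F\#T$ is defined by the rule
\[
t\,y=\sum (t_{(-1)}\cdot y)\,t_{(0)}\qquad (t\in T,\ y\in F).
\]
This rule is invertible because the antipode is, so $F\#T$ is a graded double extension of $T$.
By Theorem \ref{t.main}, it is noetherian, Auslander-Gorenstein and Cohen-Macaulay.
No finiteness or solvability condition is imposed on $H$.
\end{ex}

The following classical special case shows why one cannot expect to adjoin the two variables one after the other.

\begin{ex}
Assume that $\operatorname{char}k=0$.
Let $T$ be the homogenized enveloping algebra of $\mathfrak{sl}_2$, with central element $z$, and let $\mathfrak{sl}_2$ act on $F=k[y_1,y_2]$ through its standard representation.
Example \ref{ex.hopf} gives the double extension with
\[
\xi y=y\xi+z\,(\xi\cdot y)\qquad(\xi\in\mathfrak{sl}_2,\ y\in F_{[1]}).
\]
If $0\ne y\in F_{[1]}$ satisfied $Ty\subset yT$, then $ky$ would be a subrepresentation.
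So no nonzero linear form in $y_1,y_2$ generates an Ore extension of $T$.
\end{ex}

We next consider singular bases.

\begin{ex}
Let $S$ be a graded Auslander regular Cohen-Macaulay algebra, and let $w\in S$ be a nonzero homogeneous normal element of positive degree.
Then $S/(w)$ is Auslander-Gorenstein and Cohen-Macaulay \cite[Theorem 5.10]{Le}, and hence admissible.
In particular, the trivial extensions $S\ltimes S_\sigma(-1)\cong S[x;\sigma]/(x^2)$ studied in \cite{Ue} are admissible.
All graded double extensions of these hypersurfaces are therefore noetherian AS-Gorenstein algebras.
\end{ex}

Finally, it is essential that Definition \ref{d.double} is two-sided.

\begin{ex}
Let $T=k[z]$ and $B=k\langle z,y_1,y_2\rangle/(y_1z,\ y_2z,\ y_2y_1-y_1y_2)$.
The monomials $y_1^iy_2^j$ form a basis of $B$ as a left $T$-module, and $y_iT\subset Ty_1+Ty_2$.
However, $B$ contains the infinite direct sum of right ideals $\bigoplus_{i\ge0}z^iy_1B$, so it is not right noetherian.
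\end{ex}

\begin{thebibliography}{99}

\bibitem{AS}
M. Artin and W. F. Schelter,
\textit{Graded algebras of global dimension 3},
Adv. Math. \textbf{66} (1987), 171--216.

\bibitem{ATV}
M. Artin, J. Tate, and M. Van den Bergh,
\textit{Modules over regular algebras of dimension 3},
Invent. Math. \textbf{106} (1991), 335--388.

\bibitem{AZ}
M. Artin and J. J. Zhang,
\textit{Noncommutative projective schemes},
Adv. Math. \textbf{109} (1994), 228--287.

\bibitem{BGL}
D. Baer, W. Geigle, and H. Lenzing,
\textit{The preprojective algebra of a tame hereditary Artin algebra},
Comm. Algebra \textbf{15} (1987), 425--457.

\bibitem{Bj}
J.-E. Bj\"ork,
\textit{The Auslander condition on Noetherian rings},
S\'eminaire d'Alg\`ebre Paul Dubreil et Marie-Paul Malliavin, Lecture Notes in Math. 1404, Springer, 1989, 137--173.

\bibitem{CLM}
P. A. A. B. Carvalho, S. A. Lopes, and J. Matczuk,
\textit{Double Ore extensions versus iterated Ore extensions},
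Comm. Algebra \textbf{39} (2011), 2838--2848.

\bibitem{CN}
D. Chan and A. Nyman,
\textit{Species and noncommutative $\mathbb P^1$'s over non-algebraic bimodules},
J. Algebra \textbf{460} (2016), 143--180.

\bibitem{Ge}
V. G\'elinas,
\textit{Contributions to the stable derived categories of Gorenstein rings},
Ph.D. thesis, University of Toronto, 2018, \texttt{arXiv:2610.32074}.

\bibitem{Jo}
P. J\o rgensen,
\textit{Local cohomology for non-commutative graded algebras},
Comm. Algebra \textbf{25} (1997), 575--591.

\bibitem{KL}
G. R. Krause and T. H. Lenagan,
\textit{Growth of algebras and Gelfand-Kirillov dimension},
revised edition, Grad. Stud. Math. 22, Amer. Math. Soc., 2000.

\bibitem{Le}
T. Levasseur,
\textit{Some properties of non-commutative regular graded rings},
Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem{LS}
T. Levasseur and J. T. Stafford,
\textit{The quantum coordinate ring of the special linear group},
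J. Pure Appl. Algebra \textbf{86} (1993), 181--186.

\bibitem{Mi}
H. Minamoto,
\textit{A criterion of graded coherentness of tensor algebras and its application to higher dimensional Auslander-Reiten theory},
\texttt{arXiv:1210.5437}.

\bibitem{Pi}
D. Piontkovski,
\textit{Coherent algebras and noncommutative projective lines},
J. Algebra \textbf{319} (2008), 3280--3290.

\bibitem{RR}
M. L. Reyes and D. Rogalski,
\textit{Growth of graded twisted Calabi-Yau algebras},
J. Algebra \textbf{539} (2019), 201--259.

\bibitem{Ro}
D. Rogalski,
\textit{Artin-Schelter regular algebras},
Contemp. Math. \textbf{801} (2024), \texttt{arXiv:2307.03174}.

\bibitem{SZL}
Y. Shen, G.-S. Zhou, and D.-M. Lu,
\textit{Nakayama automorphisms of twisted tensor products},
J. Algebra \textbf{504} (2018), 445--478.

\bibitem{SZ}
D. R. Stephenson and J. J. Zhang,
\textit{Growth of graded Noetherian rings},
Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

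\bibitem{TV}
J. Tate and M. Van den Bergh,
\textit{Homological properties of Sklyanin algebras},
Invent. Math. \textbf{124} (1996), 619--647.

\bibitem{Ue}
K. Ueyama,
\textit{Trivial extensions of Koszul Artin-Schelter regular algebras},
preprint, \texttt{arXiv:2604.20649}.

\bibitem{VdB}
M. Van den Bergh,
\textit{Non-commutative $\mathbb P^1$-bundles over commutative schemes},
Trans. Amer. Math. Soc. \textbf{364} (2012), 6279--6313.

\bibitem{Zh}
J. J. Zhang,
\textit{Twisted graded algebras and equivalences of graded categories},
Proc. London Math. Soc. (3) \textbf{72} (1996), 281--311.

\bibitem{ZZ1}
J. J. Zhang and J. Zhang,
\textit{Double Ore extensions},
J. Pure Appl. Algebra \textbf{212} (2008), 2668--2690.

\bibitem{ZZ2}
J. J. Zhang and J. Zhang,
\textit{Double extension regular algebras of type (14641)},
J. Algebra \textbf{322} (2009), 373--409.

\end{thebibliography}
\end{document}
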